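\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\df}{df}
\DeclareMathOperator{\mmse}{mmse}
\DeclareMathOperator{\KL}{KL}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\title[The optimal deviation constant for ordered smoothers]{The optimal deviation constant for tuning Tikhonov regularizers and other ordered smoothers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the tuning of a family of ordered linear smoothers, such as Tikhonov regularizers with a common penalty matrix, under Gaussian noise of variance $\sigma^2$. Bellec and Yang proved that, with probability $1-\delta$, the loss of $Q$-aggregation exceeds that of the smoother of smallest risk by at most $C\sigma^2\log(e/\delta)$, for an unspecified constant $C$. We strengthen the benchmark and find the optimal constant. A corrected form of $Q$-aggregation comes within $(4+o(1))\sigma^2\log(1/\delta)$ of the smallest \emph{realized} loss in the family as $\delta\to0$, uniformly over the mean, the dimension and the family. A convex program attains any constant larger than $4$. No estimator attains a constant smaller than $4$, even for two Ridge estimators and the weaker benchmark, and uncorrected $Q$-aggregation does not attain a constant smaller than $8$. We also show that the best constant in the bound on the expected regret lies between $4$ and $15.3$.
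\end{abstract}

\maketitle

\section{Introduction}

Let $y\in\R^n$ be a vector of responses and $X\in\R^{n\times p}$ a deterministic design. For a positive definite penalty matrix $K$ and a tuning parameter $\lambda>0$, Tikhonov regularization returns
\[
\hat\beta(K,\lambda)=\operatorname*{arg\,min}_{\beta\in\R^p}\big(\|X\beta-y\|^2+\lambda\beta^TK\beta\big)=(X^TX+\lambda K)^{-1}X^Ty .
\]
A grid $\lambda_1,\dots,\lambda_M$ thus produces fitted values $A_1y,\dots,A_My$, where $A_j=X(X^TX+\lambda_jK)^{-1}X^T$. This paper is about the price of not knowing which of these fits is best.

\subsection*{Problem statement.}
We work in the model
\begin{equation}\label{model}
y=\mu+\eps,\qquad \eps\sim N(0,\sigma^2I_n),
\end{equation}
where $\sigma$ is known and $\mu\in\R^n$ is arbitrary. Write
\[
L_j=\|A_jy-\mu\|^2,\qquad j_*\in\operatorname*{arg\,min}_{j}\E L_j,\qquad R^*=\E L_{j_*}.
\]
The loss of an estimator can be compared with $L_{j_*}$, or with the smaller quantity $\min_jL_j$, which is the loss of the best tuning parameter for the sample at hand. These benchmarks can be far apart. For the family $\{0,I_n\}$ and $\|\mu\|^2=n\sigma^2$, their expectations differ by an amount of order $\sigma^2\sqrt n$. We ask two questions.
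\begin{itemize}
\item Can $\min_jL_j$ be matched up to an error that does not depend on $M$, $n$ or $R^*$?
\item What is the smallest error that can be guaranteed with probability $1-e^{-x}$?
\end{itemize}

\subsection*{Ordered linear smoothers.}
We answer these questions for the following class, due to Kneip \cite{kneip}.

\begin{definition}\label{def:ordered}
Symmetric $n\times n$ matrices $A_1,\dots,A_M$ are \emph{ordered linear smoothers} if they commute and can be labelled so that $0\preceq A_1\preceq\dots\preceq A_M\preceq I_n$.
\end{definition}

Equivalently, in some orthonormal basis,
\begin{equation}\label{diagonal}
A_j=\operatorname{diag}(a_{j1},\dots,a_{jn}),\qquad 0\le a_{1i}\le\dots\le a_{Mi}\le1\quad\text{for all }i.
\end{equation}
Tikhonov regularizers have $a_{ji}=s_i/(s_i+\lambda_j)$, where the $s_i$ are the eigenvalues of $XK^{-1}X^T$ and the grid is listed in decreasing order. Projections on nested subspaces, as in principal component regression, are another example.

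\subsection*{Overview of the literature.}
Kneip \cite{kneip} showed that selection by Mallows' $C_p$ has regret of order at most $\sigma\sqrt{R^*}+\sigma^2$. Exponential weighting reduces the expected regret to order $\sigma^2\log(2+R^*/\sigma^2)$ \cite{cgk}; see \cite{golubev} for related concentration results.

Without an ordering, the bounds depend on $M$. Exponential weighting has expected regret at most $4\sigma^2\log M$ for projections \cite{lb}, and at most $8\sigma^2\log M$ under a commutativity assumption \cite{ds}, but it is suboptimal in deviation \cite{drz}. The $Q$-aggregation procedure of \cite{rigollet,drz,drxz} does not have this defect. Bellec \cite[Theorem 2.1]{bellec} proved that if $\|A_j\|_{op}\le1$ for all $j$, then its output $\hat y^Q$ satisfies
\begin{equation}\label{bellec}
\P\big(\|\hat y^Q-\mu\|^2\le\min_jL_j+30\sigma^2(x+2\log M)\big)\ge1-e^{-x}.
\end{equation}

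The closest work, and our starting point, is that of Bellec and Yang \cite[Theorem 3.1]{by}. For ordered smoothers and $x\ge1$ they obtained
\begin{equation}\label{by}
\begin{gathered}
\P\big(\|\hat y^Q-\mu\|^2\le L_{j_*}+C\sigma^2x\big)\ge1-Ce^{-x},\\
\E\|\hat y^Q-\mu\|^2\le R^*+C\sigma^2 .
\end{gathered}
\end{equation}
This removes $\log M$ from \eqref{bellec}, but the benchmark is weaker, and the constant $C$, which comes from generic chaining, is not specified. Later work includes localized bounds for deterministic dictionaries \cite{mvz} and the minimax rates, which depend on $M$, for convex and linear aggregation of affine estimators \cite{peng}. We know of no earlier result that gives \eqref{by} with the benchmark $\min_jL_j$, or that identifies the best coefficient of $x$.

\subsection*{The cost of confidence $1-e^{-x}$ is $4\sigma^2x$ to first order.}
We construct a single estimator $\hat y$ such that, for all $x\ge1$,
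\begin{equation}\label{punchline}
\P\Big(\|\hat y-\mu\|^2\le\min_jL_j+\sigma^2\big(4x+Cx^{2/3}\big)\Big)\ge1-e^{-x},
\end{equation}
where $C$ is an absolute constant. The exponent $2/3$ can be replaced by any number larger than $1/2$. Conversely, no estimator can guarantee an error below $\sigma^2(4x-2\log x-C)$, even against $L_{j_*}$. These results are in Section~\ref{sec:main}.

Section~\ref{sec:Q} returns to $\hat y^Q$. It also competes with $\min_jL_j$, and it satisfies \eqref{by} with small explicit constants, but its coefficient of $x$ is at least $8$. We do not determine the optimal constant for the expected regret; we show that it lies between $4$ and $15.3$.

\subsection*{Notation.}
The norm $\|\cdot\|$ is Euclidean and $\bar\Phi(t)=\P(N(0,1)>t)$. The probability simplex in $\R^M$ is $\Lambda_M$, with vertices $e_1,\dots,e_M$. The letter $C$ denotes a positive constant that may change from line to line. It is absolute unless a dependence is stated.

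\section{Construction of the estimator}

For $\theta\in\Lambda_M$ let
\[
A_\theta=\sum_j\theta_jA_j,\qquad V_\theta=\sum_j\theta_j(A_j-A_\theta)^2 .
\]
The estimator in \eqref{bellec} and \eqref{by} is $\hat y^Q=A_{\hat\theta^Q}y$, where $\hat\theta^Q$ minimizes over $\Lambda_M$ the function
\begin{equation}\label{Q}
\tfrac12\|A_\theta y-y\|^2+\tfrac12\sum_j\theta_j\|A_jy-y\|^2+2\sigma^2\trace A_\theta .
\end{equation}
We make three changes. First, with the eigenvalues in \eqref{diagonal}, we replace $\trace A_\theta$ by
\begin{equation}\label{df}
\df(\theta)=\sum_{i=1}^n\max_{c\in[0,1]}\Big\{c+2\sum_j\theta_j\log\Big(1+\frac{a_{ji}-c}2\Big)\Big\}.
\end{equation}
This is a sum of maxima of affine functions of $\theta$, so it is convex. It satisfies $\df(e_j)=\trace A_j$.

Second, we add a small penalty on the dispersion of the weights. Given $q\in(1,2]$ and $\nu\in(0,1/16]$, let $\hat\theta$ be a measurable minimizer over $\Lambda_M$ of
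\begin{equation}\label{H}
\begin{split}
H(\theta)={}&\tfrac12\|A_\theta y-y\|^2+\tfrac12\sum_j\theta_j\|A_jy-y\|^2+2\sigma^2\df(\theta)\\
&+\frac\nu2\,\sigma^{2-q}\sum_{j,l}\theta_j\theta_l\|(A_j-A_l)y\|^q .
\end{split}
\end{equation}

Third, we shrink the average slightly where the averaged smoothers disagree:
\begin{equation}\label{estimator}
\hat y=\big(A_{\hat\theta}-\tfrac16V_{\hat\theta}\big)y .
\end{equation}
The first and third changes allow us to bound the regret by $4\sigma^2$ times a Gaussian log-likelihood ratio, up to the contribution of the penalty. The penalty pays for the fact that the parameters of this ratio depend on the data.

For $q=2$, the criterion is
\[
H(\theta)=(\tfrac12-\nu)\|A_\theta y-y\|^2+(\tfrac12+\nu)\sum_j\theta_j\|A_jy-y\|^2+2\sigma^2\df(\theta),
\]
so $\hat\theta$ solves a convex program. For $q<2$ the criterion need not be convex. However, the proofs use only the first-order optimality conditions, so any stationary point of $H$ on $\Lambda_M$ may be used.

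\section{Optimal regret for ordered linear smoothers}\label{sec:main}

\begin{theorem}\label{thm:main}
For each $q\in(1,2]$ there is a constant $C_q$, depending only on $q$, with the following property. Consider model \eqref{model} and any family of ordered linear smoothers. Let $\nu\in(0,1/16]$ and $\omega=\big(\nu^{-1}\log^q(1/\nu)\big)^{1/(q-1)}$. For every $x\ge1$, with probability at least $1-e^{-x}$, the estimator \eqref{estimator} satisfies
\begin{equation}\label{main}
\|\hat y-\mu\|^2\le\min_{j=1,\dots,M}\|A_jy-\mu\|^2+\sigma^2\big[4x+C_q(\nu x^{q/2}+\omega)\big].
\end{equation}
\end{theorem}

Three choices of the parameters are of interest.
\begin{itemize}
\item With $q<2$ and $\nu=1/16$, one estimator has regret at most $\sigma^2(4x+O(x^{q/2}))$ at every confidence level. The choice $q=4/3$ gives \eqref{punchline}.
\item With $q=2$ and $\nu$ fixed, a convex program has regret at most $\sigma^2[(4+C\nu)x+C\nu^{-1}\log^2(1/\nu)]$ at every confidence level.
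\item If the level is given in advance, take $q=2$ and $\nu=\min\{1/16,\log(2x)/\sqrt x\}$. The convex program then has regret at most $\sigma^2[4x+C\sqrt x\log(2x)]$.
\end{itemize}
Integrating \eqref{main} with $q=2$ and $\nu=1/16$ also gives $\E\|\hat y-\mu\|^2\le\E\min_jL_j+C\sigma^2$.

The next theorem shows that the constant $4$ is optimal, already for the benchmark $L_{j_*}$.

\begin{theorem}\label{thm:lower}
Let $r>0$ and $\alpha<\bar\Phi(\sqrt{r/2})$. There exist $n$ and two Ridge smoothers $A_1,A_2$, with $X=K=I_n$, such that every estimator $\tilde y$ satisfies
\[
\sup_{\mu\in\R^n}\P\big(\|\tilde y-\mu\|^2-L_{j_*}>r\sigma^2\big)>\alpha .
\]
\end{theorem}

Let $r^*(x)$ be the infimum of the numbers $r>0$ such that every ordered family admits an estimator whose regret, for every $\mu$, is at most $r\sigma^2$ with probability at least $1-e^{-x}$. Since $\bar\Phi(t)\ge e^{-t^2/2}/(C(1+t))$ for $t\ge0$, the two theorems give
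\begin{equation}\label{minimax}
4x-2\log x-C\ \le\ r^*(x)\ \le\ 4x+C\sqrt x\log(2x),\qquad x\ge1,
\end{equation}
for either benchmark. The second-order term in \eqref{minimax} remains open.

For Tikhonov regularizers, the correction in \eqref{estimator} can be carried out on the coefficients.

\begin{corollary}[Application to Tikhonov regularizers]
Let $K$ be positive definite and $\lambda_1,\dots,\lambda_M>0$. Put $\hat\beta_j=\hat\beta(K,\lambda_j)$, $\bar\beta=\sum_j\hat\theta_j\hat\beta_j$ and
\[
\tilde\beta=\bar\beta-\frac16\sum_j\hat\theta_j(X^TX+\lambda_jK)^{-1}X^TX(\hat\beta_j-\bar\beta).
\]
For every design $X$, every $\mu$ and every $x\ge1$, with probability at least $1-e^{-x}$,
\[
\|X\tilde\beta-\mu\|^2\le\min_j\|X\hat\beta_j-\mu\|^2+\sigma^2\big[4x+C_q(\nu x^{q/2}+\omega)\big].
\]
\end{corollary}

Indeed $V_\theta=\sum_j\theta_jA_j(A_j-A_\theta)$, so $X\tilde\beta=\hat y$.

\section{\texorpdfstring{$Q$}{Q}-aggregation and the expected regret}\label{sec:Q}

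We next sharpen \eqref{by} for the uncorrected procedure \eqref{Q}.

\begin{theorem}\label{thm:Q}
Consider model \eqref{model}.
\begin{enumerate}
\item[(i)] For every family of ordered linear smoothers and every $x\ge1$,
\[
\P\big(\|\hat y^Q-\mu\|^2\le\min_jL_j+C\sigma^2x\big)\ge1-e^{-x}.
\]
\item[(ii)] For every such family, every fixed index $k$ and every $r\ge0$,
\[
\P\big(\|\hat y^Q-\mu\|^2-L_k>r\sigma^2\big)\le e^{-r/8}+e^{-r/10}.
\]
Consequently $\E\|\hat y^Q-\mu\|^2\le R^*+15.3\,\sigma^2$.
\item[(iii)] For $r>0$ and $\alpha<\bar\Phi(\sqrt r/2)$, there are two Ridge smoothers and a mean $\mu$ for which $\P(\|\hat y^Q-\mu\|^2-L_{j_*}>r\sigma^2)>\alpha$.
\end{enumerate}
\end{theorem}

By (ii) and (iii), the best coefficient of $\sigma^2x$ in \eqref{by} lies between $8$ and $10$. A change of procedure is therefore necessary to reach $4$. Our last theorem shows that the bound in expectation in (ii) is within a factor of four of what any estimator can achieve.

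\begin{theorem}\label{thm:mean}
For every $\eta>0$ there is a family of ordered linear smoothers such that every estimator $\tilde y$ satisfies
\[
\sup_{\mu}\big(\E\|\tilde y-\mu\|^2-R^*\big)\ge(4-\eta)\sigma^2 .
\]
\end{theorem}

\section{Proofs}

By scaling and an orthogonal change of basis, we assume that $\sigma=1$ and that \eqref{diagonal} holds. For $\theta\in\Lambda_M$, an index $k$ and a coordinate $i$, let
\[
m_i(\theta,k)=\Big(\sum_j\theta_ja_{ji},\ \sum_j\theta_ja_{ji}^2,\ a_{ki}\Big).
\]
This point lies in the compact set $\mathcal M=\{(b_1,b_2,b_3):b_1^2\le b_2\le b_1,\ 0\le b_3\le1\}$. The following quantities are fixed polynomials in $m_i(\theta,k)$; we drop the index $i$ when it is fixed:
\begin{gather*}
\bar a=\sum_j\theta_ja_{ji},\qquad v=\frac14\sum_j\theta_j(a_{ji}-\bar a)^2,\qquad \hat a=\bar a-\frac23v,\qquad z=a_{ki}-\bar a,\\
u=1+\frac{a_{ki}-\hat a}2,\qquad w=\Big(1+\frac z2\Big)^2+v+\frac{\bar a^2-\hat a^2}2,\qquad \tilde w=w-\frac34v^2 .
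\end{gather*}
Here $\hat a$ is the $i$-th eigenvalue of $A_\theta-V_\theta/6$. On $\mathcal M$ we have $0\le4v\le\bar a(1-\bar a)$ and
\begin{equation}\label{vprime}
u=1+\frac z2+\frac v3,\qquad \tilde w=\Big(1+\frac z2\Big)^2+v',\qquad v':=v+\frac23\bar av-\frac{35}{36}v^2\in\Big[\frac v2,\frac{5v}3\Big].
\end{equation}
In particular $w\ge\tilde w\ge1/4$. We begin with two deterministic lemmas.

\begin{lemma}[One coordinate]\label{lem:scalar}
The $i$-th maximum in \eqref{df} is attained at a unique point $c$. With $Y_j=1+(a_{ji}-c)/2$ and $G=\prod_jY_j^{\theta_j}$, we have
\[
u^2\le w-3v^2\qquad\text{and}\qquad Y_k^2/G^2\le\tilde w .
\]
\end{lemma}

\begin{proof}
Expanding, and using $z\le1-\bar a$ and $\bar a\ge4v$, we get
\[
w-u^2=\tfrac v3(1+2\bar a-z-v)\ge\tfrac v3(3\bar a-v)\ge3v^2 .
\]

Write $\langle\cdot\rangle$ for the average over $j$ with weights $\theta_j$. The derivative in $c$ of the function maximized in \eqref{df} is $1-\langle1/Y\rangle$. It is strictly decreasing, nonnegative at $0$ and nonpositive at $1$. Hence the maximizer is unique and satisfies $\langle1/Y\rangle=1$. If $v=0$, then $c=\bar a$, $G=1$ and $Y_k^2=\tilde w$.

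Assume $v>0$ and put $\delta=(\bar a-c)/2$. Then $Y_k=1+z/2+\delta$ and
\[
\langle Y\rangle=1+\delta,\qquad\langle(Y-1)^2\rangle=v+\delta^2,\qquad\langle(Y-1)^2/Y\rangle=\delta .
\]
Since $Y_j\ge1-\bar a/2+\delta$ for all $j$, we have $\delta(1-\bar a/2+\delta)\le v+\delta^2$. Thus $0\le\delta\le2\rho v$, where $\rho=1/(2-\bar a)\in[1/2,1]$. Also $1+\bar a-2\rho=\rho\bar a(1-\bar a)\ge4\rho v$. Therefore
\begin{align*}
v'-\frac{v+2\delta+\delta^2}3&\ge\frac23v(1+\bar a-2\rho)-\frac43\rho^2v^2-\frac{35}{36}v^2\\
&\ge v^2\Big(\frac43\rho(2-\rho)-\frac{35}{36}\Big)\ge0 .
\end{align*}
We now use the classical inequality $t\log t-t+1\ge3(t-1)^2/(2t+4)$ for $t>0$ (see \cite[proof of Lemma 2.5]{tsybakov}). Dividing it by $t$ and averaging over $t=Y_j$ gives $2\log G\ge\langle3(Y-1)^2/(Y(Y+2))\rangle$. By the Cauchy--Schwarz inequality,
\begin{align*}
\delta^2&\le\Big\langle\frac{3(Y-1)^2}{Y(Y+2)}\Big\rangle\Big\langle\frac{(Y-1)^2(Y+2)}{3Y}\Big\rangle\\
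&\le2\log G\cdot\frac{v+\delta^2+2\delta}3\le v'(G^2-1).
\end{align*}
A second application of it yields $Y_k^2\le((1+z/2)^2+v')(1+\delta^2/v')\le\tilde wG^2$.
\end{proof}

Define $D_k(\theta)=\|(A_k-A_\theta)y\|$, $\Psi(\theta)=\sum_j\theta_jD_j(\theta)^q$ and
\[
Z(\theta,k)=\sum_{i=1}^n\big[2(1-w_i)y_i^2+4(u_i-1)\mu_iy_i+2\log\tilde w_i\big].
\]

\begin{lemma}[Deterministic inequality]\label{lem:det}
There are $\kappa,\kappa'>0$ depending only on $q$, with $\kappa=\kappa'=1$ for $q=2$, such that for every $k$,
\[
\|\hat y-\mu\|^2-L_k\le Z(\hat\theta,k)+\nu\kappa'D_k(\hat\theta)^q-\nu\kappa\Psi(\hat\theta).
\]
\end{lemma}

\begin{proof}
All quantities are evaluated at $\theta=\hat\theta$. Let $b_j=(A_j-A_\theta)y$, so that $\sum_j\theta_jb_j=0$. The derivative of $H$ in the direction $e_k-\theta$ is nonnegative. The maximizers in \eqref{df} are unique, so by Danskin's theorem they may be held fixed when differentiating. This gives
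\[
0\le\sum_i\Big[\Big(-2(1-\bar a_i)z_i+\frac{z_i^2}2-2v_i\Big)y_i^2+2\log\frac{Y_{ki}^2}{G_i^2}\Big]+\nu U,
\]
where $U=\sum_j\theta_j\|b_j-b_k\|^q-\sum_{j,l}\theta_j\theta_l\|b_j-b_l\|^q$. Add this inequality to the identity
\[
\|\hat y-\mu\|^2-L_k=\sum_i\big[(\hat a_i^2-a_{ki}^2)y_i^2+4(u_i-1)\mu_iy_i\big].
\]
The coefficient of $y_i^2$ becomes $\hat a_i^2-\bar a_i^2-2z_i-z_i^2/2-2v_i=2(1-w_i)$. By Lemma~\ref{lem:scalar}, $\|\hat y-\mu\|^2-L_k\le Z(\theta,k)+\nu U$.

For $q=2$ we have $U=D_k^2-\Psi$. For $q<2$ there is $\kappa>0$, depending only on $q$, such that for all vectors $b,b'$,
\[
\|b-b'\|^q-\|b\|^q+q\|b\|^{q-2}b^Tb'\ge4\kappa\|b'\|^q\one\{\|b\|\le\|b'\|\},
\]
with $\|b\|^{q-2}b=0$ at $b=0$. Indeed, it suffices to work in a plane. The left side is continuous, homogeneous of degree $q$, and positive for $b'\ne0$ by strict convexity. So it has a positive minimum on $\{\|b\|\le\|b'\|=1\}$.

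Take $(b,b')=(b_j,b_l)$ and average with weights $\theta_j\theta_l$. The linear term vanishes, and by symmetry the right side averages to at least $2\kappa\Psi$. Hence the double sum in $U$ is at least $(1+2\kappa)\Psi$. Finally, choose $\kappa'$ so that $(s+t)^q\le(1+\kappa)s^q+\kappa't^q$ for all $s,t\ge0$. The first sum in $U$ is then at most $(1+\kappa)\Psi+\kappa'D_k^q$.
\end{proof}

We turn to the stochastic part. For real numbers $\mathsf w>0$ and $\mathsf u$, the log-likelihood ratio of $N(\mathsf u\mu_i/\mathsf w,1/\mathsf w)$ with respect to $N(\mu_i,1)$, evaluated at $y_i$, is
\begin{equation}\label{ell}
\ell_i(\mathsf w,\mathsf u)=\frac{1-\mathsf w}2y_i^2+(\mathsf u-1)\mu_iy_i+\frac12\log\mathsf w+\frac{\mu_i^2}2\Big(1-\frac{\mathsf u^2}{\mathsf w}\Big).
\end{equation}
Since $u^2\le w$ and $\tilde w\le w$,
\begin{equation}\label{Zell}
Z(\theta,k)\le4\sum_i\ell_i(w_i,u_i).
\end{equation}
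For fixed $(\theta,k)$, Markov's inequality gives $Z(\theta,k)\le4x$ with probability at least $1-e^{-x}$. We need to make this uniform in $(\theta,k)$ without changing the coefficient of $x$.

Fix $x\ge1$. Write $a_j=(a_{ji})_{i\le n}$ and $|b|_\mu^2=\sum_i(1+\mu_i^2)b_i^2$, and put
\begin{gather*}
d_j=|a_j-a_{j_*}|_\mu,\qquad t_j=d_j+\sqrt x,\qquad h_j=t_j\log(2t_j),\\
\Gamma(\theta,k)=\sum_j\theta_jh_j+h_k .
\end{gather*}
Note that $\Gamma\ge1$, that $h_{j_*}\le h_j$, and that for every $\eta>0$,
\begin{equation}\label{hsmall}
h_j\le\eta d_j^2+C_\eta x .
\end{equation}

The next proof uses the metric property of ordered smoothers from \cite[proof of Lemma 5.2]{by}. It combines this property with a Poisson version of Maurey's sampling argument \cite{pisier} and a PAC-Bayesian change of measure. The combination of chaining and PAC-Bayesian bounds goes back to \cite{ab}.

\begin{lemma}[Uniform bound on likelihood ratios]\label{lem:LR}
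Let $\mathsf w,\mathsf u$ be polynomials on $\R^3$ with $\mathsf w>0$ on $\mathcal M$. With probability at least $1-2e^{-x}$, for all $\theta\in\Lambda_M$ and all $k$,
\[
\sum_i\ell_i\big(\mathsf w(m_i(\theta,k)),\mathsf u(m_i(\theta,k))\big)\le x+C\,\Gamma(\theta,k),
\]
where $C$ depends only on the two polynomials.
\end{lemma}

\begin{proof}
Let $\chi:\R^3\to[0,1]$ be smooth, equal to $1$ on $\mathcal M$, and compactly supported in $\{\mathsf w>0\}$. For $m\in\R^3$ put
\[
F_i(m)=\ell_i\big(1+\chi(m)(\mathsf w(m)-1),\ 1+\chi(m)(\mathsf u(m)-1)\big).
\]
Then $\E e^{F_i(m)}=1$ for every $m$. By \eqref{ell}, for fixed $y$ the function $F_i$ is bounded, and
\begin{equation}\label{hessian}
\sup_m\|\nabla^2F_i(m)\|_{op}\le C(1+\mu_i^2+\eps_i^2).
\end{equation}

\emph{Step 1: nested partitions.} Divide the indices into the two sides $j\le j_*$ and $j>j_*$. Suppose that $j,j'$ are on the same side and that $j'$ is farther from $j_*$. The coordinates of $a_{j'}-a_j$ and $a_j-a_{j_*}$ have the same sign, so
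\[
|a_{j'}-a_j|_\mu^2\le d_{j'}^2-d_j^2 .
\]
For $l\ge0$, partition each side into \emph{cells of level $l$} according to the value of $\lfloor4^ld_j^2\rfloor$. These partitions are nested, and cells of level $l$ have diameter at most $2^{-l}$ in $|\cdot|_\mu$. Stop at a level at which $a_j$ is constant on every cell. Cells of different levels are regarded as different objects.

For a cell $s$ of level $l$, let $p_s$ be the common value of $\lfloor4^ld_j^2\rfloor$ and choose a representative $j_s\in s$. Let $j_s'$ be the representative of the parent cell, or $j_*$ if $l=0$. Put
\[
\Delta_{si}=a_{j_si}-a_{j'_si},\qquad \Delta'_{si}=a_{j_si}^2-a_{j'_si}^2 .
\]
Then $|\Delta_s|_\mu\le r_s$, where $r_s=\sqrt{p_s+1}$ for $l=0$ and $r_s=2^{1-l}$ for $l\ge1$. Moreover $\max_i|\Delta_{si}|\le2^{1-l}$ and $|\Delta'_{si}|\le2|\Delta_{si}|$. Define
\[
\pi_s=2^{-l-3}(p_s+1)^{-2},\qquad n_s=\big(r_s^2+4^{-l}(x+\log(1/\pi_s))\big)^{1/2},
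\]
so that $\sum_s\pi_s\le1$. If $j\in s$, then $p_s+1\le4^lt_j^2$. It follows that $\log(1/\pi_s)\le C(l+1)\log(2t_j)$ and $n_s\le C(l+1)2^{-l}t_j$. Summing over the levels,
\begin{equation}\label{chain}
\sum_{s\ni j}n_s\big(1+\log_+(n_s/\pi_s)\big)\le Ch_j\qquad\text{for every }j.
\end{equation}

\emph{Step 2: two events.} For $c_i\ge0$ and $t>0$, \cite[Lemma 1]{lm} implies that $\sum_ic_i\eps_i^2\le2\sum_ic_i+3t\max_ic_i$ with probability at least $1-e^{-t}$. Take $c_i=\Delta_{si}^2$ and $t=x+\log(1/\pi_s)$. By a union bound, with probability at least $1-e^{-x}$,
\begin{equation}\label{event1}
\sum_i(1+\mu_i^2+\eps_i^2)\Delta_{si}^2\le12n_s^2\qquad\text{for all }s.
\end{equation}
For a collection $N=(N_s,N_s')_s$ of nonnegative integers, define
\[
m_i^N=m_i(e_{j_*},j_*)+\sum_s\frac{N_s}{n_s}(\Delta_{si},\Delta'_{si},0)+\sum_s\frac{N'_s}{n_s}(0,0,\Delta_{si}).
\]
Let $\Pi$ be the law under which all $N_s,N_s'$ are independent Poisson variables with means $\pi_s$. The $y_i$ are independent, so Fubini's theorem and Markov's inequality show that, with probability at least $1-e^{-x}$,
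\begin{equation}\label{event2}
\int\exp\Big(\sum_iF_i(m_i^N)\Big)\,d\Pi(N)\le e^x .
\end{equation}

\emph{Step 3: change of measure.} Fix $y$ satisfying \eqref{event1} and \eqref{event2}, and fix any $(\theta,k)$. Write $\theta(s)=\sum_{j\in s}\theta_j$ and $\rho_s=\theta(s)+\one\{k\in s\}$. Let $\Pi'$ be the law under which the $N_s$ and $N'_s$ are independent Poisson variables with means $n_s\theta(s)$ and $n_s\one\{k\in s\}$ respectively.

The sums along the nested cells telescope, so $m_i^N$ has mean $m_i(\theta,k)$ under $\Pi'$. Its total variance is at most $5\sum_s\rho_s\Delta_{si}^2/n_s$. Taylor's formula, \eqref{hessian} and \eqref{event1} give
\[
\sum_iF_i(m_i(\theta,k))\le\int\sum_iF_i(m_i^N)\,d\Pi'(N)+C\sum_s\rho_sn_s .
\]
By the Donsker--Varadhan inequality and \eqref{event2}, the integral is at most $x+\KL(\Pi'\|\Pi)$. The divergence between Poisson laws of means $b$ and $b'$ is $b\log(b/b')-b+b'$, so
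\[
\KL(\Pi'\|\Pi)\le2+\sum_s\rho_sn_s\log_+(n_s/\pi_s).
\]
The lemma now follows from \eqref{chain}.
\end{proof}

In the next two lemmas, expectations are taken with $(\theta,k)$ fixed.

\begin{lemma}[Quadratic processes]\label{lem:quad}
Let $f,g$ be polynomials on $\R^3$ and let $\eta>0$. Write $f_i,g_i$ for their values at $m_i(\theta,k)$, and let $S(\theta,k)=\sum_i(f_iy_i^2+g_i\mu_iy_i)$. With probability at least $1-2e^{-x}$, for all $(\theta,k)$,
\[
S(\theta,k)-\E S(\theta,k)\le\eta\sum_i(1+\mu_i^2)(f_i^2+g_i^2)+C\big(x+\Gamma(\theta,k)\big),
\]
where $C$ depends only on $f,g,\eta$.
\end{lemma}

\begin{proof}
Let $\mathsf w=1-2\tau f$ and $\mathsf u=1+\tau g$, with $\tau>0$ small enough that $|\mathsf w-1|\le1/2$ on $\mathcal M$. For the corresponding log-likelihood ratios we have $\sum_i(\ell_i-\E\ell_i)=\tau(S-\E S)$, and
\[
-\E\ell_i=\frac{\mathsf w_i-1-\log\mathsf w_i}2+\frac{\mu_i^2(\mathsf w_i-\mathsf u_i)^2}{2\mathsf w_i}\le8\tau^2(1+\mu_i^2)(f_i^2+g_i^2).
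\]
Take $\tau\le\eta/8$, apply Lemma~\ref{lem:LR}, and divide by $\tau$.
\end{proof}

\begin{lemma}\label{lem:event}
With probability at least $1-8e^{-x}$, for all $\theta\in\Lambda_M$ and all $k$,
\begin{align}
Z(\theta,k)&\le4x+C\,\Gamma(\theta,k),\label{E1}\\
Z(\theta,k)&\le-\tfrac1{12}D_k(\theta)^2+C\big(x+\Gamma(\theta,k)\big),\label{E2}\\
d_k^2&\le2\|(A_k-A_{j_*})y\|^2+Cx,\label{E3}\\
L_{j_*}-L_k&\le\tfrac1{400}d_k^2+Cx.\label{E4}
\end{align}
\end{lemma}

\begin{proof}
We show that each line holds with probability at least $1-2e^{-x}$. Inequality \eqref{E1} follows from \eqref{Zell} and Lemma~\ref{lem:LR}.

For \eqref{E2}, use $t-1-\log t\ge(\sqrt t-1)^2$ and Lemma~\ref{lem:scalar} to get
\begin{align*}
-\E Z(\theta,k)&=2\sum_i\big[w_i-1-\log\tilde w_i+\mu_i^2(w_i-2u_i+1)\big]\\
&\ge2\sum_i\Big[(\sqrt{\tilde w_i}-1)^2+\tfrac34v_i^2+\mu_i^2\big((u_i-1)^2+\tfrac34v_i^2\big)\Big].
\end{align*}
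By \eqref{vprime} and $1+z/2\ge1/2$, each of $b=u$ and $b=\sqrt{\tilde w}$ lies within $5v/3$ of $1+z/2$. For either choice,
\[
\frac{z^2}4\le\Big(|b-1|+\frac53v\Big)^2\le\frac{127}{27}\Big((b-1)^2+\frac34v^2\Big).
\]
Hence $-\E Z\ge\sum_i(1+\mu_i^2)\max(z_i^2/10,v_i^2)$. Since $\E D_k^2=\sum_i(1+\mu_i^2)z_i^2$,
\[
\E\big[Z+\tfrac1{12}D_k^2\big]\le-\tfrac16\sum_i(1+\mu_i^2)\max(z_i^2/10,v_i^2).
\]
Up to a deterministic term, $Z+D_k^2/12$ is the process of Lemma~\ref{lem:quad} with $f=2(1-w)+z^2/12$ and $g=4(u-1)$. These satisfy $f^2+g^2\le C(z^2+v^2)$ on $\mathcal M$. That lemma, with a small absolute $\eta$, gives \eqref{E2}.

For the last two lines take $\theta=e_{j_*}$, so that $\Gamma\le2h_k$. The choice $f=-z^2$, $g=0$, $\eta=1/4$ gives
\[
d_k^2-\|(A_k-A_{j_*})y\|^2\le d_k^2/4+C(x+h_k),
\]
and \eqref{E3} follows from \eqref{hsmall}. The choice $f=\bar a^2-(\bar a+z)^2$, $g=2z$ gives $S=L_{j_*}-L_k$, whose mean is nonpositive. Here $f^2+g^2\le8z^2$, so a small $\eta$ and \eqref{hsmall} give \eqref{E4}.
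\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In this proof constants may depend on $q$. Work on the event of Lemma~\ref{lem:event}. Let $k$ minimize the realized loss $L_k$, and let $r=\|\hat y-\mu\|^2-L_k$. We may assume $r\ge0$. Write
\[
D_j=D_j(\hat\theta),\qquad\Psi=\Psi(\hat\theta),\qquad\Gamma=\Gamma(\hat\theta,k)\ge\Gamma(\hat\theta,j_*),\qquad B=D_k^2+D_{j_*}^2 .
\]

We first bound $\Gamma$. For every $\eta>0$ and $t\ge1$,
\[
t\log(2t)\le\eta\nu t^q+C_\eta\omega .
\]
Indeed, if $t\log(2t)>\eta\nu t^q$, then $t^{q-1}<\log(2t)/(\eta\nu)$. This forces $\log(2t)\le C_\eta\log(1/\nu)$, and then $t\le C_\eta(\nu^{-1}\log(1/\nu))^{1/(q-1)}$. By \eqref{E3} we have $t_j\le\sqrt2(D_j+D_{j_*})+C\sqrt x$ for all $j$. Therefore, for every $\eta>0$,
\begin{equation}\label{Gamma}
\Gamma\le\eta\nu\big(\Psi+B^{q/2}+x^{q/2}\big)+C_\eta\omega .
\end{equation}

Next we bound $B$ by comparing $\hat y$ with both oracles. We have $\nu\kappa't^q\le t^2/16+C$ for all $t\ge0$. For $q=2$ this holds because $\nu\le1/16$, and for $q<2$ it follows from Young's inequality. Lemma~\ref{lem:det} and \eqref{E2} thus give
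\[
\|\hat y-\mu\|^2-L_j\le-\tfrac1{48}D_j^2-\nu\kappa\Psi+C(x+\Gamma),\qquad j\in\{k,j_*\}.
\]
By \eqref{E3} and \eqref{E4}, $L_{j_*}-L_k\le B/100+Cx$. The sum of these three inequalities yields
\[
0\le2r\le-\tfrac1{100}B-2\nu\kappa\Psi+C(x+\Gamma).
\]
Insert \eqref{Gamma} with $\eta$ small and use $B^{q/2}\le B+1$. We obtain $B\le C(x+\omega)$.

Finally, apply Lemma~\ref{lem:det} with \eqref{E1}, and then \eqref{Gamma} with $\eta$ small:
\begin{align*}
r&\le4x+C\Gamma+\nu\kappa'B^{q/2}-\nu\kappa\Psi\\
&\le4x+C\nu(B^{q/2}+x^{q/2})+C\omega\le4x+C(\nu x^{q/2}+\omega).
\end{align*}
The last step uses $\omega\ge1$. Replacing $x$ by $x+\log8$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Choose $b>2\sqrt r$ with $\bar\Phi(b/\sqrt8)>\alpha$. Let $a=b/\sqrt n$ and $A_j=jaI_n$ for $j=1,2$. For large $n$ these are Ridge smoothers with $\lambda_j=1/(ja)-1$. All limits below are as $n\to\infty$.

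Draw $J$ uniformly from $\{1,2\}$, and then $\mu\sim N(0,\frac{Ja}{1-Ja}I_n)$. We have
\[
y\mid J\sim N\big(0,(1-Ja)^{-1}I_n\big),\qquad\mu\mid(y,J)\sim N(A_Jy,JaI_n).
\]
The risk of $A_2y$ is smaller than that of $A_1y$ exactly when $\|\mu\|^2>3na/(2-3a)$. Since $\|\mu\|^2/(na)\to J$ in probability, $\P(j_*=J)\to1$.

Given $J$, the statistic $\xi=(\|y\|^2-n)/\sqrt{2n}$ converges in law to $N(Jb/\sqrt2,1)$. The log-likelihood ratio of $J=2$ against $J=1$ is $b\xi/\sqrt2-3b^2/4+o(1)$. So the error probability of the Bayes test of $J$ tends to $\bar\Phi(b/\sqrt8)$.

Given an estimator $\tilde y$, consider the test that picks the point $A_jy$ nearest to $\tilde y$. When it errs, the vector $\Delta=\tilde y-A_Jy$ satisfies $\|\Delta\|\ge a\|y\|/2$, and $a\|y\|/2\to b/2>\sqrt r$ in probability. By the conditional law of $\mu$,
\[
\|\tilde y-\mu\|^2-L_J=\|\Delta\|\big(\|\Delta\|+2\sqrt{Ja}\,g\big)
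\]
for a standard normal variable $g$. Hence, uniformly in $\tilde y$, the regret against $L_{j_*}$ exceeds $r$ with probability at least $\bar\Phi(b/\sqrt8)-o(1)$ under the prior. The supremum over $\mu$ is at least this average.
\end{proof}

We now turn to $Q$-aggregation. Put
\[
W_{jk}=2\eps^T(A_j-A_k)y-2\trace(A_j-A_k)-\tfrac12\|(A_j-A_k)y\|^2 .
\]
The optimality conditions for \eqref{Q} imply, for every $k$, the inequality \cite[(4.1)--(4.2)]{bellec}
\begin{equation}\label{Qdet}
\|\hat y^Q-\mu\|^2-L_k\le\sum_j\hat\theta^Q_jW_{jk}.
\end{equation}
The explicit constants come from the next lemma. Its telescoping step is the one used for demimartingales by Newman and Wright \cite{nw}.

\begin{lemma}[Maximal inequality]\label{lem:ville}
For every fixed $k$ and every $r\ge0$,
\[
\P\big(\max_{j\ge k}W_{jk}>r\big)\le e^{-r/8},\qquad\P\big(\max_{j\le k}W_{jk}>r\big)\le e^{-r/10}.
\]
\end{lemma}

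\begin{proof}
After changing signs of basis vectors, assume $\mu_i\ge0$ for all $i$. Let $T=8$ on the side $j\ge k$ and $T=10$ on the side $j\le k$. Put $\tau_{ji}=2(a_{ji}-a_{ki})/T$. This lies in $[0,1/4]$ on the first side and in $[-1/5,0]$ on the second. In both cases $e^{-2\tau}\le1-2\tau+T\tau^2/4$ on the relevant range. Consequently
\[
\frac{W_{jk}}T\le S_j:=\sum_i\zeta_i(\tau_{ji},y_i),\qquad\zeta_i(\tau,t)=\frac{1-e^{-2\tau}}2t^2-\tau\mu_it-\tau .
\]
Since $(1-\tau)^2\le e^{-2\tau}$ on these ranges, \eqref{ell} gives $\zeta_i(\tau,y_i)\le\ell_i(e^{-2\tau},1-\tau)$. Thus $e^{S_j}\le dP_j/d\P$, where
\[
P_j=\bigotimes_iP_{i,\tau_{ji}},\qquad P_{i,\tau}=N\big((1-\tau)e^{2\tau}\mu_i,\ e^{2\tau}\big).
\]
Fix one side and relabel its indices $0,1,\dots,J$, starting at $k$ and moving away from it. Let $E_j=\{\max_{l\le j}S_l>r/T\}$, so that $E_0=\emptyset$. We claim that
\begin{equation}\label{monotone}
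P_j(E_{j-1})\ge P_{j-1}(E_{j-1}).
\end{equation}
The lemma follows from this claim, because
\begin{align*}
\P(E_J)=\sum_{j=1}^J\P(E_j\setminus E_{j-1})&\le e^{-r/T}\sum_{j=1}^J\big[P_j(E_j)-P_j(E_{j-1})\big]\\
&\le e^{-r/T}\sum_{j=1}^J\big[P_j(E_j)-P_{j-1}(E_{j-1})\big]\le e^{-r/T}.
\end{align*}

To prove \eqref{monotone}, change the factors of the product measure one at a time, and consider the section of $E_{j-1}$ obtained by fixing all coordinates except $y_i$. Let $\varphi_\tau$ be the density of $P_{i,\tau}$ and let $s_0=\tau e^{2\tau}\mu_i$. Differentiation gives
\[
\partial_\tau P_{i,\tau}([s_1,s_2])=(s_1-s_0)\varphi_\tau(s_1)-(s_2-s_0)\varphi_\tau(s_2).
\]
This is nonpositive if the midpoint of $[s_1,s_2]$ lies in
\[
\mathcal I_\tau=[\tau e^{2\tau}\mu_i,\ (1-\tau)e^{2\tau}\mu_i],
\]
since then $|s_1-s_0|\le s_2-s_0$ and $\varphi_\tau(s_1)\le\varphi_\tau(s_2)$.

For $\tau'\ne0$, the parabola $\zeta_i(\tau',\cdot)$ has its vertex at $\mu_i\tau'/(1-e^{-2\tau'})$, while $\zeta_i(0,\cdot)=0$. Note also that if the union or the intersection of finitely many bounded intervals is a nonempty interval, then its midpoint lies between the smallest and the largest of their midpoints.

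On the first side the parabolas are convex, with vertices in $[\mu_i/2,\mu_i]$. The complement of the section is therefore empty, all of $\R$, or an interval with midpoint in $[\mu_i/2,\mu_i]$. This range is contained in $\mathcal I_\tau$ for all $\tau\in[0,1/4]$. So the probability of the section is nondecreasing in $\tau$.

On the second side the parabolas are concave, with vertices in $[0,\mu_i/2]$. The section is all of $\R$ or a finite disjoint union of intervals with midpoints in $[0,\mu_i/2]$. This range is contained in $\mathcal I_\tau$ for all $\tau\in[-1/5,0]$. So the probability of the section is nonincreasing in $\tau$.

In both cases the probability does not decrease when $\tau$ moves from $\tau_{j-1,i}$ to $\tau_{ji}$. This proves \eqref{monotone}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Q}]
(i) We have $\E W_{jk}=-\frac12|a_j-a_k|_\mu^2$. Apply Lemma~\ref{lem:quad} with $f=-2z-z^2/2$, $g=2z$ and $\theta=e_j$. With probability at least $1-2e^{-x}$, for all $j,k$,
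\[
W_{jk}\le-\tfrac14|a_j-a_k|_\mu^2+C(x+h_j+h_k).
\]
Intersect this event with that of Lemma~\ref{lem:event}, and let $k$ minimize $L_k$. Add \eqref{Qdet} for $k$, \eqref{Qdet} for $j_*$, and \eqref{E4}. Since $d_j^2+d_k^2\le3(|a_j-a_k|_\mu^2+d_j^2)$, we obtain
\[
2\big(\|\hat y^Q-\mu\|^2-L_k\big)\le\sum_j\hat\theta_j^Q\Big[-\frac{d_j^2+d_k^2}{12}+\frac{d_k^2}{400}+C(x+h_j+h_k)\Big].
\]
By \eqref{hsmall} this is at most $Cx$. Replace $x$ by $x+\log10$.

(ii) The tail bound follows from \eqref{Qdet} and Lemma~\ref{lem:ville}. For $k=j_*$, it bounds the expected regret by
\[
6+\int_6^\infty(e^{-r/8}+e^{-r/10})\,dr=6+8e^{-3/4}+10e^{-3/5}<15.3 .
\]

(iii) Choose $b>\sqrt{2r}$ with $\bar\Phi(b/\sqrt8)>\alpha$. Define $a$, $A_1$, $A_2$ and $\xi$ as in the proof of Theorem~\ref{thm:lower}, and take $\|\mu\|^2=5na/4$. Then $j_*=1$, and $\xi$ converges in law to $N(5b/(4\sqrt2),1)$. The derivative of the convex function \eqref{Q} at $e_2$ in the direction $e_1-e_2$ is $2a[(1-7a/4)\|y\|^2-n]$. When it is positive, $\hat y^Q=A_2y$. This happens when $\xi>7b/(4\sqrt2)+o(1)$, an event whose probability tends to $\bar\Phi(b/\sqrt8)$. Finally,
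\[
L_2-L_1=3a^2\|y\|^2-2a\mu^Ty\longrightarrow b^2/2>r
\]
in probability.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mean}]
Fix $M\ge2$ and $\gamma>0$. Let $J$ be uniform on $\{1,\dots,M\}$, let $F=(\one\{b\le J\})_{b=1}^M$, and let $\xi=\sqrt\gamma F+g$ with $g\sim N(0,I_M)$ independent of $J$. Put $\mmse(\gamma)=\E\|F-\E[F\mid\xi]\|^2$. We first embed this change-point problem in ours.

Split $n=MN$ coordinates into $M$ blocks of size $N$, and let $a=\sqrt{2\gamma/N}$, with $N$ large. Let $A_j$ be diagonal, equal to $a$ on the first $j$ blocks and to $0$ elsewhere. This is an ordered family. Given $J$, draw $\mu\sim N(0,A_J(I_n-A_J)^{-1})$, so that $\E[\mu\mid y,J]=A_Jy$. For every estimator, the supremum in the theorem is at least
\begin{equation}\label{bayes}
\E\|\tilde y-\mu\|^2-\E L_J=\E\|\tilde y-A_Jy\|^2\ge\sum_{b=1}^M\E\big[a^2\|y^{(b)}\|^2p_b(1-p_b)\big].
\end{equation}
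Here the expectations include the prior, $y^{(b)}$ is the $b$-th block, and $p_b=\P(J\ge b\mid y)$.

Each $p_b$ is a fixed continuous function of the $M$ log-likelihood ratios
\[
\frac a2\|y^{(b)}\|^2+\frac N2\log(1-a)=\sqrt\gamma\,\frac{\|y^{(b)}\|^2-N}{\sqrt{2N}}-\frac\gamma2+o(1).
\]
As $N\to\infty$ these converge jointly in law to $(\sqrt\gamma\xi_b-\gamma/2)_b$, the corresponding ratios in the change-point problem. Also $a^2\|y^{(b)}\|^2\to2\gamma$ in probability. By Fatou's lemma, the lower limit of the right side of \eqref{bayes} is at least $2\gamma\mmse(\gamma)$.

It remains to show that $c_M=\sup_\gamma\gamma\mmse(\gamma)$ satisfies $\liminf_Mc_M\ge2$. The mutual information $I(\gamma)$ between $F$ and $\xi$ satisfies $I(\gamma)=\frac12\int_0^\gamma\mmse(t)\,dt$ \cite{gsv}. At $\gamma_1=16\log M$, thresholding each coordinate of $\xi$ at $\sqrt{\gamma_1}/2$ recovers $F$ except with probability at most $Me^{-\gamma_1/8}=1/M$. Fano's inequality gives $I(\gamma_1)\ge\log M-2$. Use $\mmse(t)\le M/4$ for $t\le1/M$, and $\mmse(t)\le c_M/t$ for larger $t$. This yields
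\[
\log M-2\le\frac18+\frac{c_M}2\log(16M\log M),
\]
and the claim follows as $M\to\infty$.
\end{proof}

\end{document}
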